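\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{eg}[defn]{Example}
\newtheorem{rmk}[defn]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\numberwithin{equation}{section}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\M}{\mathbb{M}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Range}{Range}
\DeclareMathOperator{\id}{id}

\title[Eventually entanglement breaking unital channels]{An elementary proof of the
characterization of eventually entanglement breaking unital quantum channels}
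\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Bhat, Dey and Saha: for a unital quantum channel,
being eventually entanglement breaking, eventually PPT, eventually $2$-copositive or
eventually mixed twisted dephasing is the same as having every eigenvector with non-zero
eigenvalue commute with every peripheral eigenvector. The original proof rests on
integral formulae over unitary groups. We replace them by one observation: a small
rank-one perturbation of the completely depolarizing channel is, in suitable input and
output bases, a doubly stochastic matrix. The rest of the proof uses only the Schwarz
inequality and linear algebra. The decompositions obtained are finite and explicit, and
the continuous-time theorem follows from the same lemmas.
\end{abstract}

\maketitle

\section{Introduction}

A noisy quantum process may preserve some entanglement when it is used once and destroy
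all of it when it is repeated. Deciding which processes behave in this way is a basic
question about the long-time behaviour of quantum noise.

Write $\M_d$ for the $d\times d$ complex matrices. By a \textit{quantum channel} on $\M_d$
we mean a linear map that is completely positive (CP) and preserves the trace. It is
\textit{entanglement breaking} (EB) when it can be written as
\begin{equation}\label{eq:EB}
X\mapsto\sum_{j}\la v_j,Xv_j\ra\,|u_j\ra\la u_j|
\end{equation}
with finitely many vectors $u_j,v_j$ (see \cite{HSR}), and \textit{eventually} EB when all
its large powers are EB. If $\{u_j\}$ and $\{v_j\}$ are orthonormal bases, then
\eqref{eq:EB} is a \textit{twisted dephasing channel}. Convex combinations of such channels
are called \textit{mixed twisted dephasing} (MTD) \cite{BDS}.

Much of the interest in eventually EB channels comes from Christandl's PPT-squared
conjecture \cite{Banff} on channels with positive partial transpose (PPT), to which a
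counterexample has recently been announced \cite{OAI}. Rahaman, Jaques and Paulsen
\cite{RJP} showed that unital PPT channels are eventually EB. Hanson, Rouz\'e and Stilck
Fran\c ca \cite{HRS} extended this to PPT channels with a faithful invariant state, and Park
\cite{Park} to all PPT maps. For unital channels, Bhat, Dey and Saha
\cite[Theorem 6.11]{BDS} obtained both a spectral criterion and a stronger conclusion. The
eventual MTD, EB, PPT and $2$-copositive properties all coincide, and they hold exactly
when the eigenvectors with non-zero eigenvalue commute with those whose eigenvalue has
modulus one. Our purpose is to give a simpler proof of their theorem, with all seven of its
equivalent conditions (Theorem \ref{thm:main}). Figure \ref{fig} shows the route.

\begin{figure}[htbp]
\centering
\begin{tikzcd}[column sep=large,row sep=large]
\text{eventually MTD}\arrow[r,Rightarrow]
 & \text{eventually EB}\arrow[r,Rightarrow]
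 & \text{eventually PPT}\arrow[d,Rightarrow]\\
\text{eigenvector condition}\arrow[u,Rightarrow,"\text{doubly stochastic matrices}"']
 & & \text{eventually $2$-copositive}\arrow[ll,Rightarrow,"\text{Schwarz inequality}"]
\end{tikzcd}
\caption{The cycle of implications. The unlabelled arrows are immediate.}\label{fig}
\end{figure}

The difficulty lies in reaching the MTD property. The separable ball of Gurvits and Barnum
\cite{GB}, used in \cite{RJP,HRS}, gives only the EB property. The proof in \cite{BDS},
which is the only one we know of, adapts the Haar integral method of Watrous \cite{Wat} and
Kribs, Levick, Pereira and Rahaman \cite{KLPR}. It represents a unital channel as a signed
integral of twisted dephasing channels over pairs of unitaries. It then derives a second
such representation relative to a commutative subalgebra, and shows by compactness that
the density is positive near the conditional expectation onto that subalgebra. Finally, a
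theorem of Bhat and Devendra \cite{BD} supplies unitaries that bring the powers of the
channel close to this conditional expectation.

Our strategy needs none of these steps. If $A$ and $B$ are small traceless Hermitian
matrices with eigenvalues $a_i$ and $b_j$, then the map
\[
X\mapsto \frac{\Tr(X)}{d}\,I+\Tr(BX)\,A
\]
measures in an eigenbasis of $B$, applies the doubly stochastic matrix
$[\frac1d+a_ib_j]$, and prepares in an eigenbasis of $A$. This matrix is a mixture of
permutations, so the map is MTD. Every unital channel near the completely depolarizing
channel is an average of $d^2-1$ such maps. We apply this to the diagonal blocks of a large
power of the channel. The input and output bases of a twisted dephasing channel are
unrelated, so it does not matter where a block is sent, and no correcting unitaries are
required.

Several ingredients are due to others. Lemma \ref{lem:schwarz} is Choi's multiplicative
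domain argument \cite{Choi}, and the facts in Proposition \ref{prop:peripheral} are known
\cite{Rah,BKT}; we include their short proofs. The proof of Proposition
\ref{prop:copositive} is the argument given for PPT maps in \cite[Section 3]{RJP}, which
needs only $2$-copositivity. It replaces the passage through Theorem 5.12 and Propositions
6.2--6.4 of \cite{BDS}. Cutting a power of the channel into blocks goes back to
\cite[Section 4]{RJP}, and the nilpotence of the off-diagonal part is used in \cite{BDS}.
Splitting a perturbation into rank-one terms is the device behind de Vicente's separability
criterion \cite[Proposition 3]{dV}; his final pieces are product states, which in general
do not correspond to unital channels. Mendl and Wolf \cite[proof of Theorem 1]{MW} also
reduce to rank-one maps, to obtain affine combinations of unitary channels. What we add is
the reading of each rank-one term as a doubly stochastic matrix, and its use between
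different input and output blocks.

For one-parameter semigroups, the eventual EB property was identified with primitivity in
\cite{HRS}, and \cite[Theorem 7.6]{BDS} adds the other eventual properties in the unital
case. We recover this result as well (Theorem \ref{thm:continuous}).

Section \ref{sec:prelim} fixes notation and recalls two classical facts. Section
\ref{sec:ball} constructs the MTD decompositions. Sections \ref{sec:discrete} and
\ref{sec:continuous} treat discrete and continuous time, and Section \ref{sec:example}
works out an example.

\section{Preliminaries}\label{sec:prelim}

All Hilbert spaces are complex and finite-dimensional, and $\cB(H)$ is the algebra of
operators on $H$. It carries the inner product $\la X,Y\ra=\Tr(X^*Y)$ and the associated
norm $\|\cdot\|_2$. For $\mathcal S\subseteq\M_d$, we write $\mathcal S^\perp$ for the
orthogonal complement and $\mathcal S'$ for the commutant. We put $[X,Y]=XY-YX$, and
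$T(X)=X^t$ is the transpose.

\begin{defn}
A linear map $\varphi$ on $\M_d$ is \textit{$2$-positive} if $\varphi\otimes\id_2$ is
positive, \textit{$2$-copositive} if $\varphi\circ T$ is $2$-positive, and \textit{PPT} if
both $\varphi$ and $\varphi\circ T$ are CP. It has a property \textit{eventually} if
$\varphi^n$ has that property for all sufficiently large $n$.
\end{defn}

Composing \eqref{eq:EB} with $T$ only replaces $v_j$ by $\overline{v_j}$. Hence
\begin{equation}\label{eq:chain}
\text{MTD}\ \Rightarrow\ \text{EB}\ \Rightarrow\ \text{PPT}\ \Rightarrow\
\text{$2$-copositive}.
\end{equation}

\begin{thm}[Birkhoff \cite{Bir}]\label{thm:birkhoff}
Let $[D_{ij}]$ be an $m\times m$ matrix that is doubly stochastic, that is, its entries are
non-negative and each row and column sums to $1$. Then there is a probability distribution
$(p_\pi)$ on the permutations of $\{1,\dots,m\}$ with
$D_{ij}=\sum_{\pi:\,\pi(j)=i}p_\pi$ for all $i,j$.
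\end{thm}

This is the only result beyond basic linear algebra that we quote, and Remark
\ref{rmk:weights} verifies directly the one case of it that we use.

\begin{lem}[Choi \cite{Choi}]\label{lem:schwarz}
Let $\varphi$ be a unital, trace-preserving, $2$-positive map on $\M_d$, and let
$X\in\M_d$. Then $\|\varphi(X)\|_2\le\|X\|_2$. If equality holds, then
\[
\varphi(YX)=\varphi(Y)\varphi(X)\quad\text{and}\quad\varphi(XY)=\varphi(X)\varphi(Y)
\qquad\text{for all }Y\in\M_d.
\]
\end{lem}

\begin{proof}
Put $S(W,Z)=\varphi(W^*Z)-\varphi(W)^*\varphi(Z)$. Applying $\varphi$ to the entries of
$\left[\begin{smallmatrix}I&Z\\ Z^*&Z^*Z\end{smallmatrix}\right]\ge0$ and taking the Schur
complement gives the Schwarz inequality $S(Z,Z)\ge0$. Since
$\Tr S(X,X)=\|X\|_2^2-\|\varphi(X)\|_2^2$, the norm inequality follows, and equality
forces $S(X,X)=0$. The Cauchy--Schwarz inequality for the positive semi-definite forms
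$\la\xi,S(\cdot,\cdot)\xi\ra$, $\xi\in\C^d$, then gives $S(Y^*,X)=0$, which is the first
identity. For the second, apply the first to $X^*$ and take adjoints.
\end{proof}

\section{Mixed twisted dephasing channels near the completely depolarizing channel}
\label{sec:ball}

Throughout this section, $H$ and $K$ are Hilbert spaces of the same dimension $m$. A
twisted dephasing channel from $\cB(H)$ to $\cB(K)$ is a map \eqref{eq:EB} in which
$\{v_j\}$ is an orthonormal basis of $H$ and $\{u_j\}$ is one of $K$. As before, MTD maps
are their convex combinations. The \textit{completely depolarizing channel} is
$\delta(X)=\frac1m\Tr(X)I_K$. We prove \cite[Theorem 4.7]{BDS} in the following
quantitative form.

\begin{thm}\label{thm:ball}
Let $\varphi:\cB(H)\to\cB(K)$ be a positive, unital, trace-preserving map. If
$\|\varphi(B)\|_2\le m^{-3}\|B\|_2$ for every traceless $B$, then $\varphi$ is MTD.
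\end{thm}

We first treat perturbations of $\delta$ that have rank one.

\begin{lem}\label{lem:rankone}
Let $A\in\cB(K)$ and $B\in\cB(H)$ be traceless and Hermitian, with
$\|A\|_2\|B\|_2\le\frac1m$. Then $\psi(X)=\delta(X)+\Tr(BX)A$ is MTD.
\end{lem}

\begin{proof}
Diagonalize $A=\sum_ia_i|u_i\ra\la u_i|$ and $B=\sum_jb_j|v_j\ra\la v_j|$ in orthonormal
bases. Then
\[
\psi(X)=\sum_{i,j=1}^mD_{ij}\,\la v_j,Xv_j\ra\,|u_i\ra\la u_i|,
\qquad D_{ij}=\frac1m+a_ib_j .
\]
The matrix $[D_{ij}]$ is doubly stochastic, because $|a_ib_j|\le\frac1m$ and
$\sum_ia_i=\sum_jb_j=0$. With the weights of Theorem \ref{thm:birkhoff},
\[
\psi(X)=\sum_\pi p_\pi\sum_{j=1}^m\la v_j,Xv_j\ra\,|u_{\pi(j)}\ra\la u_{\pi(j)}|,
\]
and each inner sum is a twisted dephasing channel.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:ball}}]
The case $m=1$ is trivial. Otherwise, let $N=m^2-1$, and let $B_1,\dots,B_N$ be an
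orthonormal basis of the traceless operators on $H$ consisting of Hermitian operators.
Applying $\varphi$ to $X=\frac1m\Tr(X)I_H+\sum_s\Tr(B_sX)B_s$ gives
\begin{equation}\label{eq:average}
\varphi(X)=\frac1N\sum_{s=1}^N\Big(\delta(X)+\Tr(B_sX)A_s\Big),
\qquad A_s=N\varphi(B_s).
\end{equation}
Each $A_s$ is traceless and Hermitian, and $\|A_s\|_2\le Nm^{-3}\le\frac1m$. By Lemma
\ref{lem:rankone}, $\varphi$ is an average of MTD maps.
\end{proof}

\begin{rmk}\label{rmk:weights}
The weights in Lemma \ref{lem:rankone} can be written down without Birkhoff's theorem. For
$m\ge2$, take
\begin{equation}\label{eq:weights}
p_\pi=\frac1{m!}\Big(1+(m-1)\sum_{l=1}^ma_{\pi(l)}b_l\Big),
\end{equation}
which is non-negative by the Cauchy--Schwarz inequality. Over the $(m-1)!$ permutations
with $\pi(j)=i$, the mean of $a_{\pi(l)}$ is $-a_i/(m-1)$ for each $l\ne j$. As
$\sum_{l\neq j}b_l=-b_j$, we get
$\sum_{\pi(j)=i}p_\pi=\frac1m\big(1+(m-1)a_ib_j+a_ib_j\big)=D_{ij}$. Summing over $i$ gives
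$\sum_\pi p_\pi=1$.
\end{rmk}

\section{Eventually EB unital channels: discrete time}\label{sec:discrete}

This section proves the main theorem, after two consequences of Lemma \ref{lem:schwarz}.

\begin{defn}
An eigenvector of a linear map $\tau$ on $\M_d$ is \textit{peripheral} if its eigenvalue
has modulus $1$. The span of the peripheral eigenvectors is the \textit{peripheral space}
$\cP(\tau)$.
\end{defn}

\begin{prop}[cf.\ \cite{Rah,BKT}]\label{prop:peripheral}
Let $\tau$ be a unital channel on $\M_d$. For $X\in\cP(\tau)$, $Y\in\M_d$ and $n\ge1$,
\begin{equation}\label{eq:mult}
\tau^n(XY)=\tau^n(X)\tau^n(Y),\qquad \tau^n(YX)=\tau^n(Y)\tau^n(X).
\end{equation}
Moreover, $\cP(\tau)$ is a unital $*$-subalgebra of $\M_d$, and $\tau^n\to0$ on
$\cP(\tau)^\perp$.
\end{prop}

\begin{proof}
A peripheral eigenvector $X$ has $\|\tau^n(X)\|_2=\|X\|_2$, so \eqref{eq:mult} follows from
Lemma \ref{lem:schwarz} and linearity. Thus a non-zero product of peripheral eigenvectors
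is again one. So are $I$ and the adjoint of a peripheral eigenvector, and therefore
$\cP(\tau)$ is a unital $*$-algebra.

If $\tau(X)=\lambda X$ with $|\lambda|=1$, then
$\la X,Y\ra=\Tr\tau(X^*Y)=\overline\lambda\la X,\tau(Y)\ra$ for all $Y$. Hence
$\cP(\tau)^\perp$ is $\tau$-invariant. On this subspace $\tau$ is a contraction with no
peripheral eigenvector, so its spectral radius there is less than $1$.
\end{proof}

\begin{prop}[cf.\ {\cite[Section 3]{RJP}}]\label{prop:copositive}
Let $\tau$ be a unital channel on $\M_d$ and $n\ge1$. If $\tau^n$ is $2$-copositive, then
$\Range(\tau^n)\subseteq\cP(\tau)'$.
\end{prop}

\begin{proof}
Put $\varphi=\tau^n$ and let $X$ be a peripheral eigenvector of $\tau$. The map
$\varphi\circ T$ is unital, trace-preserving and $2$-positive, and it preserves the norm of
$X^t$. By \eqref{eq:mult} and Lemma \ref{lem:schwarz}, for every $Y$,
\[
\varphi(X)\varphi(Y)=\varphi(XY)=(\varphi\circ T)(Y^tX^t)=\varphi(Y)\varphi(X).
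\]
As $\varphi(X)$ is a non-zero multiple of $X$, the matrix $\varphi(Y)$ commutes with $X$.
\end{proof}

\begin{thm}[Bhat--Dey--Saha {\cite[Theorem 6.11]{BDS}}]\label{thm:main}
For a unital quantum channel $\tau$ on $\M_d$, the seven conditions below are equivalent.
\begin{enumerate}
\item $\tau$ is eventually MTD.
\item $\tau$ is eventually EB.
\item $\tau$ is eventually PPT.
\item $\tau$ is eventually $2$-copositive.
\item $\Range(\tau^n)\subseteq\cP(\tau)'$ for some $n\ge1$.
\item $\bigcap_{n\ge1}\Range(\tau^n)\subseteq\cP(\tau)'$.
\item Every eigenvector of $\tau$ with non-zero eigenvalue lies in $\cP(\tau)'$.
\end{enumerate}
\end{thm}

\begin{proof}
The chain \eqref{eq:chain} gives (1) $\Rightarrow$ (2) $\Rightarrow$ (3) $\Rightarrow$ (4),
and Proposition \ref{prop:copositive} gives (4) $\Rightarrow$ (5). Clearly (5)
$\Rightarrow$ (6). An eigenvector with non-zero eigenvalue is in the range of every power,
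so (6) $\Rightarrow$ (7).

\smallskip
\noindent\textbf{(7) $\Rightarrow$ (1):} Write $\cP=\cP(\tau)$. By (7), the unital
$*$-algebra $\cP$ is commutative. It is therefore spanned by non-zero, mutually orthogonal
projections $P_1,\dots,P_r$ with sum $I$. By Proposition \ref{prop:peripheral}, every
sufficiently large $n$ satisfies
\begin{equation}\label{eq:threshold}
n\ge d^2\qquad\text{and}\qquad
\|\tau^n(B)\|_2\le d^{-3}\|B\|_2\quad\text{for all }B\in\cP^\perp .
\end{equation}
We show that $\tau^n$ is MTD for each such $n$.

\smallskip
\textit{The off-diagonal blocks vanish.} Let $\mathcal C$ be the span of the commutators
$[X,Y]$ with $X\in\cP$ and $Y\in\M_d$. It is $\tau$-invariant, since
$\tau([X,Y])=[\tau(X),\tau(Y)]$ by \eqref{eq:mult}. It is orthogonal to $\cP'$, since
$\la Z,[X,Y]\ra=\Tr([Z^*,X]Y)=0$ for $Z\in\cP'$. By (7), the restriction of $\tau$ to
$\mathcal C$ has no non-zero eigenvalue, so $\tau^n=0$ on $\mathcal C$. For $k\ne l$ we
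have $P_kYP_l=[P_k,P_kYP_l]\in\mathcal C$. Hence
\begin{equation}\label{eq:blocks}
\tau^n(Y)=\sum_{k=1}^r\tau^n(P_kYP_k)\qquad\text{for all }Y\in\M_d.
\end{equation}

\textit{Each diagonal block is MTD.} By \eqref{eq:mult}, $Q_k=\tau^n(P_k)$ is a projection
and $\tau^n(P_kYP_k)=Q_k\tau^n(Y)Q_k$. The spaces $H_k=P_k\C^d$ and $K_k=Q_k\C^d$ have the
same dimension, at most $d$, because $\tau^n$ preserves the trace. Thus $\tau^n$ restricts
to a positive, unital, trace-preserving map $\varphi_k:\cB(H_k)\to\cB(K_k)$. A traceless
element of $\cB(H_k)$ is orthogonal to every $P_l$, so it lies in $\cP^\perp$. By
\eqref{eq:threshold} and Theorem \ref{thm:ball}, $\varphi_k$ is MTD.

\smallskip
\textit{The blocks fit together.} The projections $Q_k$ sum to $I$, so
$\C^d=\bigoplus_kH_k=\bigoplus_kK_k$ are both orthogonal decompositions. Write each
$\varphi_k$ as the mean of a random twisted dephasing channel $\beta_k$ taking finitely
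many values, with $\beta_1,\dots,\beta_r$ independent. For every outcome, the map
$Y\mapsto\sum_k\beta_k(P_kYP_k)$ is a twisted dephasing channel on $\M_d$: its two bases
are the unions of the bases of the $\beta_k$. By \eqref{eq:blocks}, its mean is $\tau^n$.
\end{proof}

\begin{rmk}
The proof gives slightly more than the statement. Under (7), $\tau^n$ is MTD as soon as
\eqref{eq:threshold} holds, and \eqref{eq:average} and \eqref{eq:weights} provide the
decomposition. Also, complete positivity of $\tau$ entered only through Lemma
\ref{lem:schwarz}, so the theorem holds for every unital, trace-preserving, $2$-positive
map.
\end{rmk}

\section{Eventually EB unital channels: continuous time}\label{sec:continuous}

The same tools handle a semigroup $\{\tau_t=e^{t\cL}\}_{t\ge0}$ of unital channels on
$\M_d$. Here ``eventually'' means ``for all sufficiently large $t$'', and a star on a map
denotes its adjoint for $\la\cdot,\cdot\ra$.

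\begin{defn}
The \textit{peripheral Poisson boundary} $\cP(\cL)$ is the span of the eigenvectors of
$\cL$ with eigenvalue in $i\mathbb R$. The semigroup is \textit{primitive} if exactly one
strictly positive density matrix is fixed by all the maps $\tau_t^*$.
\end{defn}

\begin{rmk}\label{rmk:primitive}
Primitivity amounts to $\ker\cL=\C I$. Indeed, the common fixed space of the $\tau_t^*$ is
$\ker\cL^*$, which contains $I$ and is closed under adjoints. If it is larger than $\C I$,
it contains a traceless Hermitian $B\neq0$, and $\frac1dI+\varepsilon B$ is a second
strictly positive fixed density matrix for small $\varepsilon>0$. So primitivity means
$\dim\ker\cL^*=1$, and $\dim\ker\cL^*=\dim\ker\cL$.
\end{rmk}

\begin{thm}[{\cite[Theorem 7.6]{BDS}}; see also \cite{HRS}]\label{thm:continuous}
For a semigroup $\{\tau_t=e^{t\cL}\}_{t\ge0}$ of unital quantum channels on $\M_d$, the
seven conditions below are equivalent.
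\begin{enumerate}
\item The semigroup is eventually MTD.
\item It is eventually EB.
\item It is eventually PPT.
\item It is eventually $2$-copositive.
\item $\cP(\cL)=\C I$.
\item It is primitive.
\item $\tau_t\to\delta$ as $t\to\infty$.
\end{enumerate}
\end{thm}

\begin{proof}
We have (1) $\Rightarrow$ (2) $\Rightarrow$ (3) $\Rightarrow$ (4) by \eqref{eq:chain}, (5)
$\Rightarrow$ (6) by Remark \ref{rmk:primitive}, and (7) $\Rightarrow$ (1) by Theorem
\ref{thm:ball}.

\smallskip
\noindent\textbf{(4) $\Rightarrow$ (5):} As in \cite{BDS}, we use that $\tau_t$ is
invertible. If $\tau_t$ is $2$-copositive, Proposition \ref{prop:copositive} gives
$\cP(\tau_t)'=\M_d$. Hence $\C I\subseteq\cP(\cL)\subseteq\cP(\tau_t)=\C I$.

\smallskip
\noindent\textbf{(6) $\Rightarrow$ (7):} Let $\cL(X)=iaX$ with $a\in\mathbb R$ and
$X\ne0$. By \eqref{eq:mult}, for all $t\geq0$ and $k\geq1$,
\[
\tau_t(X^*X)=X^*X,\qquad \tau_t(X^k)=e^{ikat}X^k .
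\]
The first identity and Remark \ref{rmk:primitive} make $X^*X$ a non-zero scalar, so $X$ is
invertible. The second then makes $ika$ an eigenvalue of $\cL$ for every $k$. Thus $a=0$
and $X$ is scalar. On the invariant subspace of traceless matrices, $\cL$ therefore has no
eigenvalue in $i\mathbb R$. It has none with positive real part either, since each $\tau_t$
is a contraction. So $\tau_t\to0$ on this subspace, which is (7).
\end{proof}

\section{An example}\label{sec:example}

The radius $m^{-3}$ was chosen for convenience. The decomposition itself is valid whenever
the weights \eqref{eq:weights} are non-negative, and it can reach the boundary of the set
of EB channels.

\begin{eg}
On $\M_2$, let $\tau_\lambda=\lambda\id+(1-\lambda)\delta$. Take $B_s=\sigma_s/\sqrt2$,
where $\sigma_1,\sigma_2,\sigma_3$ are the Pauli matrices, so that $A_s=3\lambda B_s$. The
two permutations of an eigenbasis of $\sigma_s$ give the twisted dephasing channels
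$\beta_s^\pm(X)=\delta(X)\pm\frac12\Tr(\sigma_sX)\sigma_s$. Formulae \eqref{eq:average} and
\eqref{eq:weights} become
\[
\tau_\lambda=\sum_{s=1}^3\Big(\frac{1+3\lambda}{6}\,\beta_s^+
+\frac{1-3\lambda}{6}\,\beta_s^-\Big).
\]
This is a convex combination exactly when $|\lambda|\le\frac13$, which is the whole range
in which $\tau_\lambda$ is EB (see \cite[Example 8.1]{BDS}).
\end{eg}

\begin{thebibliography}{99}

\bibitem{BD} B. V. R. Bhat and R. Devendra, \emph{On regions of mixed unitarity for
semigroups of unital quantum channels}, arXiv:2512.23598 (2025).

\bibitem{BDS} B. V. R. Bhat, P. Dey and B. Saha, \emph{A complete characterization of
eventually entanglement breaking unital quantum channels}, arXiv:2609.24168 (2026).

\bibitem{BKT} B. V. R. Bhat, S. Kar and B. Talwar, \emph{Peripherally automorphic unital
completely positive maps}, Linear Algebra Appl. 678 (2023), 191--205.

\bibitem{Bir} G. Birkhoff, \emph{Tres observaciones sobre el \'algebra lineal}, Univ. Nac.
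Tucum\'an Rev. Ser. A 5 (1946), 147--151.

\bibitem{Choi} M.-D. Choi, \emph{A Schwarz inequality for positive linear maps on
$C^*$-algebras}, Illinois J. Math. 18 (1974), 565--574.

\bibitem{dV} J. I. de Vicente, \emph{Separability criteria based on the Bloch
representation of density matrices}, Quantum Inf. Comput. 7 (2007), 624--638;
arXiv:quant-ph/0607195.

\bibitem{GB} L. Gurvits and H. Barnum, \emph{Largest separable balls around the maximally
mixed bipartite quantum state}, Phys. Rev. A 66 (2002), 062311.

\bibitem{HRS} E. P. Hanson, C. Rouz\'e and D. Stilck Fran\c ca, \emph{Eventually
entanglement breaking Markovian dynamics: structure and characteristic times}, Ann. Henri
Poincar\'e 21 (2020), 1517--1571.

\bibitem{HSR} M. Horodecki, P. W. Shor and M. B. Ruskai, \emph{Entanglement breaking
channels}, Rev. Math. Phys. 15 (2003), 629--641.

\bibitem{KLPR} D. W. Kribs, J. Levick, R. Pereira and M. Rahaman, \emph{Operator algebra
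generalization of a theorem of Watrous and mixed unitary quantum channels}, J. Phys. A 57
(2024), 115303.

\bibitem{MW} C. B. Mendl and M. M. Wolf, \emph{Unital quantum channels -- convex structure
and revivals of Birkhoff's theorem}, Comm. Math. Phys. 289 (2009), 1057--1086;
arXiv:0806.2820.

\bibitem{OAI} OpenAI, \emph{Entanglement with zero distillable secret key in local
dimension ten}, preprint (2026), \url{https://github.com/openai/math}.

\bibitem{Park} S.-J. Park, \emph{Every PPT channel has finite entanglement breaking index},
arXiv:2608.13551 (2026).

\bibitem{Rah} M. Rahaman, \emph{Multiplicative properties of quantum channels}, J. Phys. A
50 (2017), 345302.

\bibitem{RJP} M. Rahaman, S. Jaques and V. I. Paulsen, \emph{Eventually entanglement
breaking maps}, J. Math. Phys. 59 (2018), 062201; arXiv:1801.05542.

\bibitem{Banff} M. B. Ruskai, M. Junge, D. Kribs, P. Hayden and A. Winter, \emph{Operator
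structures in quantum information theory}, final report, Banff International Research
Station (2012).

\bibitem{Wat} J. Watrous, \emph{Mixing doubly stochastic quantum channels with the
completely depolarizing channel}, Quantum Inf. Comput. 9 (2009), 406--413.

\end{thebibliography}

\end{document}
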